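# Dynamic Pricing with Limited Commitment: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banchio and Yang (2021) show that a seller who cannot commit, facing a buyer with affiliated values over two periods, earns at most the sum of the discounted monopoly revenues in every equilibrium that passes a D1 test. They also show that such an equilibrium exists. We give an elementary proof of both statements under the same assumptions. The bound holds because second-period revenue, net of the discount it forces in the first period, is quasi-convex in the buyer's cutoff. Existence follows from the connectedness of an interval.

## 1 Introduction

A seller who remembers her customers is tempted to charge more to those who have bought before. A customer who foresees this will not buy today without a discount. Can the gain from discrimination ever exceed the cost of the discount?

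Banchio and Yang (2021, Theorem 1) answer in the negative for a two-period model with imperfectly persistent values. In this paper, we give a shorter proof of their theorem, covering existence, mixed strategies, and their D1 refinement.

Their proof of the revenue bound passes to a relaxed mechanism design problem and rewrites it with the envelope theorem of Pavan, Segal, and Toikka (2014). It then holds the buyer's first-period cutoff fixed and moves the two second-period prices together, in three cases. A second relaxation handles mixed strategies. Existence comes from Glicksberg's theorem for an auxiliary three-player game, followed by weak-convergence arguments. We know of no other proof.

Our approach is to hold the prices fixed and move the cutoff. One differentiation shows that second-period revenue, net of the discount, first falls and then rises with the cutoff. It is therefore largest at an extreme cutoff, where all buyers face the same price. No mechanism design problem appears, and mixed strategies need no separate treatment. Indexing play by the cutoff also makes existence a one-dimensional question. Beyond calculus, we use only Berge's maximum theorem.

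Several ingredients come from earlier work. The cutoff property, the ordering of the second-period prices, and the identity of the type that survives D1 are due to Banchio and Yang; we reprove them in the form we need. Working with an indifferent cutoff type is standard when values are constant (Hart and Tirole, 1988; Fudenberg and Villas-Boas, 2006; Devanur, Peres, and Sivan, 2019). So is letting the seller randomize to keep that type indifferent (see, e.g., Patel, Pountourakis, and Taggart, 2025). Our derivative reads a virtual value as a marginal revenue, as in Bulow and Roberts (1989), and Lemma 1 is a classical property of monotone likelihood ratios (Karlin and Rubin, 1956; Milgrom, 1981). Our contribution is the quasi-convexity argument of Proposition 2 and the short route to the full theorem that it permits.

Section 2 sets out the model. Section 3 states the theorem and proves the revenue bound, and Section 4 concludes. Appendix A proves existence, and Appendix B treats the D1 criterion.

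## 2 Model

The model is that of Banchio and Yang (2021). In each of two periods, a seller (she) with zero cost posts a price for one perishable unit, and a buyer (he) accepts or rejects. The buyer privately learns his value $\theta_i\in[\underline\theta_i,\overline\theta_i]\subset\mathbb R_+$ at the start of period $i$. Payoffs are quasilinear and additive over time, and both players discount by $\delta\in(0,1]$.

The marginal distributions of the values are $F_1$ and $F_2$. The first is absolutely continuous with density $f_1>0$. The conditional distribution $F_2(s\mid t)$ of $\theta_2$ given $\theta_1=t$ is continuously differentiable in $(t,s)$, with density $f_2(s\mid t)$. We call $\theta_1$ the buyer's *type* and write
$$S(s\mid t)=1-F_2(s\mid t),\qquad \pi_i(p)=p\,(1-F_i(p)),\qquad \pi_i^*=\max_p\pi_i(p).$$

#### Equilibrium

Both players may randomize, and prices may be any real numbers. A *PBE-D* is a perfect Bayesian equilibrium (PBE) that passes the D1 test stated in Appendix B. The test concerns first offers to which all types respond in the same way. As usual, the seller learns nothing from her own offer, and an action taken by only one type reveals that type.¹

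#### Distributional Assumptions

**Assumption 1 (MLRP).** If $t<t'$, then $f_2(s\mid t')/f_2(s\mid t)$ is strictly increasing in $s$.

**Assumption 2 ($1/\delta$-Lipschitz).** The function $t-\delta\,\mathbb E[\theta_2\mid\theta_1=t]$ is strictly increasing in $t$.

**Assumption 3 (Regularity).** The virtual value
$$\psi(t,s)=s-\frac{1-F_1(t)}{f_1(t)}\,\frac{\partial_tS(s\mid t)}{f_2(s\mid t)}$$
is non-decreasing in each argument.

The ratios in Assumptions 1 and 3 presuppose that $f_2(s\mid t)>0$ for $\underline\theta_2<s<\overline\theta_2$.

¹ This convention matters only when a single endpoint type acts alone. If one instead calls his action off-path and applies the D1 test to it, the proofs are unchanged.

## 3 Main Result

**Theorem 1** (Banchio and Yang, 2021). *Under Assumptions 1–3,*

*(i) a PBE-D exists;*

*(ii) the seller's expected revenue in any PBE-D is at most $\pi_1^*+\delta\pi_2^*$.*

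Part (i) is proved in Appendix A and part (ii) in Section 3.1. The idea behind part (ii) is as follows. Suppose that types above $k$ buy in the first period, and that the second-period price is $a$ after an acceptance and $r\le a$ after a rejection. Buying early costs type $k$ an expected $\int_r^aS(s\mid k)\,ds$ in future surplus. The seller must compensate him through the first-period price, and every higher type receives the same discount. Her second-period revenue net of this discount is
$$
\Phi(k)=\int_k^{\overline\theta_1}aS(a\mid t)\,dF_1(t)+\int_{\underline\theta_1}^k rS(r\mid t)\,dF_1(t)-(1-F_1(k))\int_r^aS(s\mid k)\,ds. \tag{1}
$$
At either extreme cutoff, she charges one price to everyone, so $\Phi$ is at most $\pi_2^*$. It thus suffices to show that $\Phi$ is largest at an endpoint. The following example lies outside our assumptions and serves only as an illustration.

**Example 1.** Let $\theta_2=\theta_1$. For $r\le k\le a$, formula (1) becomes $\Phi(k)=\pi_2(a)+\pi_2(r)-\pi_2(k)$. If the monopoly revenue curve is single-peaked, then $\Phi$ is U-shaped and never exceeds $\max\{\pi_2(a),\pi_2(r)\}$.

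### 3.1 Proof of the Main Result

The proof has three steps: (1) bound the first offer in terms of the cutoff, (2) show that $\Phi$ is quasi-convex, and (3) add up the revenues.

We begin with notation. In the second period, the buyer accepts when his value exceeds the price, and ties have probability zero. Hence the most that type $t$ will pay in the first period is
$$
w(t;a,r)=t+\delta\,\mathbb E\big[(\theta_2-a)_+-(\theta_2-r)_+\,\big|\,\theta_1=t\big]=t-\delta\int_r^aS(s\mid t)\,ds.
$$
If $a$ and $r$ are lotteries, $w$ denotes the expectation of this quantity. It is continuous in $t$.

Let $A(k)$ and $R(k)$ be the sets of second-period monopoly prices under the beliefs $\theta_1\ge k$ and $\theta_1\le k$, respectively. The beliefs $\theta_1\ge\overline\theta_1$ and $\theta_1\le\underline\theta_1$ are point masses. Under any belief about $\theta_1$, the monopoly prices are positive and form a nonempty compact subset of $[\underline\theta_2,\overline\theta_2)$. Since $w$ falls with $a$ and rises with $r$, its extreme values over $A(k)\times R(k)$ are
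$$
w^+(k)=w\big(k;\min A(k),\max R(k)\big),\qquad w^-(k)=w\big(k;\max A(k),\min R(k)\big).
$$
If the first offer $p$ is accepted by the types above $k$ and rejected by those below, a sequentially rational seller earns
$$
\Pi(p,k)=p\,(1-F_1(k))+\delta\max_a\int_k^{\overline\theta_1}aS(a\mid t)\,dF_1(t)+\delta\max_r\int_{\underline\theta_1}^krS(r\mid t)\,dF_1(t), \tag{2}
$$
however she randomizes among her optimal prices.

**Step 1:** We record what equilibrium implies after a given first offer.

**Proposition 1.** *In a PBE-D, after any first offer $p$, there is a cutoff $k\in[\underline\theta_1,\overline\theta_1]$ such that the types above $k$ accept and the types below $k$ reject. If $k<\overline\theta_1$, then $p\le w^+(k)$ and $\min A(k)\ge\max R(k)$.*

We use three lemmas. The first is our only use of Assumption 1.

**Lemma 1.** *Let $J\subseteq(\underline\theta_2,\overline\theta_2)$ be a nonempty open interval and let $t<t'$. If $g$ is non-decreasing on $J$ and integrable against $f_2(\cdot\mid t)$, then*
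$$\mathbb E[g(\theta_2)\mid\theta_2\in J,\ \theta_1=t]\le\mathbb E[g(\theta_2)\mid\theta_2\in J,\ \theta_1=t'],$$
*strictly unless $g$ is constant on $J$.*

*Proof.* Let $h$ and $h'$ be the two conditional densities on $J$. Both integrate to one and $h'/h$ is strictly increasing, so $h'-h$ is negative to the left of some $z\in J$ and positive to its right. Thus $(g-g(z))(h'-h)\ge0$ on $J$. The integral of this product is the difference of the two expectations, and it vanishes only if $g$ is constant. ∎

**Lemma 2.** *For any prices or lotteries $a$ and $r$, the function $w(t;a,r)$ is strictly increasing in $t$.*

*Proof.* Since $(s-r)_+=s-\min\{s,r\}$,
$$
w(t;a,r)=\big(t-\delta\,\mathbb E[\theta_2\mid\theta_1=t]\big)+\delta\,\mathbb E\big[\min\{\theta_2,r\}+(\theta_2-a)_+\,\big|\,\theta_1=t\big].
$$
The first term is strictly increasing by Assumption 2. The second is non-decreasing by Lemma 1. ∎

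**Lemma 3.** *Fix a PBE. An offer that all types accept passes the D1 test if and only if type $\underline\theta_1$ gains nothing by rejecting against some lottery on $R(\underline\theta_1)$. An offer that all types reject passes if and only if type $\overline\theta_1$ gains nothing by accepting against some lottery on $A(\overline\theta_1)$.*

*Proof.* See Appendix B. ∎

*Proof of Proposition 1.* Let $\tilde a$ and $\tilde r$ be the seller's second-period lotteries after the offer $p$. Type $t$ accepts if $w(t;\tilde a,\tilde r)>p$ and rejects if $w(t;\tilde a,\tilde r)<p$, so Lemma 2 gives a cutoff $k$.

Suppose $k<\overline\theta_1$. By Bayes' rule, $\tilde a$ is supported on $A(k)$. By continuity, $p\le w(k;\tilde a,\tilde r)$. If some type rejects with positive probability, then $\tilde r$ is supported on $R(k)$. Otherwise $k=\underline\theta_1$, and by Lemma 3 the inequality still holds when $\tilde r$ is replaced with some lottery on $R(k)$. Either way, $p\le w^+(k)$.

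Now suppose that $a<r$ for some $a\in A(k)$ and $r\in R(k)$. By Lemma 1, the ratio
$$\frac{rS(r\mid t)}{aS(a\mid t)}=\frac ra\,\mathbb P(\theta_2>r\mid\theta_2>a,\ \theta_1=t)$$
is strictly increasing in $t$. Because $r\in R(k)$, it is at least one at some $t\le k$. It therefore exceeds one at every $t>k$, which contradicts $a\in A(k)$. ∎

**Step 2:** We now freeze the two prices and let the cutoff range over all types.

**Proposition 2.** *Fix $\underline\theta_2\le r\le a\le\overline\theta_2$. Then $\Phi(k)\le\max\{\pi_2(a),\pi_2(r)\}$ for every $k\in[\underline\theta_1,\overline\theta_1]$.*

*Proof.* If $a=r$, then $\Phi\equiv\pi_2(a)$. Otherwise, let $J=(r,a)$. Integration by parts gives
$$rS(r\mid k)-aS(a\mid k)+\int_r^aS(s\mid k)\,ds=\int_r^asf_2(s\mid k)\,ds.$$
The function $\Phi$ is absolutely continuous. Differentiating (1), we obtain, for almost every $k$,
$$
\begin{aligned}
\Phi'(k)&=f_1(k)\int_r^asf_2(s\mid k)\,ds-(1-F_1(k))\int_r^a\partial_kS(s\mid k)\,ds\\
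&=f_1(k)\int_r^a\psi(k,s)f_2(s\mid k)\,ds.
\end{aligned}
$$
Hence $\Phi'(k)$ has the sign of
$$m(k)=\mathbb E[\psi(k,\theta_2)\mid\theta_2\in J,\ \theta_1=k].$$
This function is non-decreasing. Indeed, for $k<k'$,
$$m(k)\le\mathbb E[\psi(k,\theta_2)\mid\theta_2\in J,\ \theta_1=k']\le m(k'),$$
where the first inequality is Lemma 1 for the non-decreasing function $\psi(k,\cdot)$, and the second holds because $\psi(k,\cdot)\le\psi(k',\cdot)$.

So $\Phi$ is first non-increasing and then non-decreasing, and it attains its maximum at an endpoint. By (1), $\Phi(\underline\theta_1)\le\pi_2(a)$ and $\Phi(\overline\theta_1)=\pi_2(r)$. ∎

**Step 3:** Fix a PBE-D and a first offer $p$, and let $k$ be the cutoff. If $k=\overline\theta_1$, the seller earns $\Pi(p,k)=\delta\pi_2^*$. Otherwise, put $a=\min A(k)$ and $r=\max R(k)$. These prices attain the maxima in (2). By Proposition 1,
$$a\ge r\qquad\text{and}\qquad p\le k-\delta\int_r^aS(s\mid k)\,ds.$$
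Substituting into (2) and applying Proposition 2,
$$
\Pi(p,k)\le\pi_1(k)+\delta\,\Phi(k)\le\pi_1(k)+\delta\max\{\pi_2(a),\pi_2(r)\}\le\pi_1^*+\delta\pi_2^*. \tag{3}
$$
The bound holds after every first offer, so it holds for any lottery over first offers. This proves part (ii). ∎

**Remark 1.** Inequality (3) says slightly more than the theorem, because it names fixed prices that do at least as well as the equilibrium. The seller can post the cutoff $k$ in the first period and, in the second, one of the two posterior monopoly prices $a$ and $r$.

## 4 Conclusion

When past buyers are charged more than past non-buyers, second-period revenue net of the first-period discount is quasi-convex in the cutoff. Separating buyers by their history is then no better than charging all of them one of the two prices. Affiliation forces the equilibrium prices into this order, which gives the bound of Banchio and Yang. We have not treated their separate extensions to complementary goods and to longer horizons.

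## Appendix A: Proof of Part (i) of Theorem 1

We use Berge's (1963) maximum theorem in the following form. If $X$ and $Y$ are compact intervals and $u:X\times Y\to\mathbb R$ is continuous, then $\max_yu(x,y)$ is continuous in $x$, and $\arg\max_yu(x,y)$ has a compact graph.

Since $S$ is uniformly continuous, the revenues $\mathbb E[qS(q\mid\theta_1)\mid\theta_1\ge k]$ and $\mathbb E[qS(q\mid\theta_1)\mid\theta_1\le k]$ are continuous in $(k,q)$, including at the extreme cutoffs. Thus $A$ and $R$ have compact graphs, and $\Pi$ is continuous. It follows that $w^+$ is upper semicontinuous, $w^-$ is lower semicontinuous, and $|w^\pm|<C$ for some constant $C$.

Say that a cutoff $k$ *clears* an offer $p$ if both of the following hold:

(a) $w^-(k)\le p$ or $k=\underline\theta_1$;

(b) $p\le w^+(k)$ or $k=\overline\theta_1$.

Each condition defines a closed set of pairs $(p,k)$.

**Step 1: Every offer is cleared by some cutoff.** Fix $p$. The cutoffs satisfying (a) and those satisfying (b) form two nonempty closed sets. These sets cover $[\underline\theta_1,\overline\theta_1]$ because $w^-\le w^+$. An interval is connected, so they intersect.

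**Step 2: A clearing cutoff yields a continuation equilibrium.** Suppose $k$ clears $p$. Let the seller believe $\theta_1\ge k$ after an acceptance and $\theta_1\le k$ after a rejection. By mixing the two price pairs that define $w^+(k)$ and $w^-(k)$, choose lotteries $\tilde a$ on $A(k)$ and $\tilde r$ on $R(k)$ such that $w(k;\tilde a,\tilde r)$ is the point of $[w^-(k),w^+(k)]$ nearest to $p$. By (a), (b), and Lemma 2, the following first-period behavior is optimal for the buyer.

- If $k$ is interior, then $w(k;\tilde a,\tilde r)=p$, and exactly the types $t\ge k$ accept.
- If $k=\underline\theta_1$, then $w(k;\tilde a,\tilde r)\ge p$, and all types accept.
- If $k=\overline\theta_1$, then $w(k;\tilde a,\tilde r)\le p$, and all types reject.

The beliefs obey Bayes' rule where it applies, and the seller's lotteries are optimal given her beliefs. In the last two cases, her off-path lottery is itself of the kind required by Lemma 3, so the D1 test is passed. She earns $\Pi(p,k)$.

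**Step 3: The seller has a best first offer.** An offer $p\ge C$ is cleared only by $\overline\theta_1$ and earns $\delta\pi_2^*$. An offer $p\le-C$ is cleared only by $\underline\theta_1$ and earns $p+\delta\pi_2^*$. In maximizing $\Pi$ over clearing pairs, we may therefore require $|p|\le C$. The remaining pairs form a compact set, so there is a maximizer $(p^*,k^*)$.

Let the seller offer $p^*$, with play continuing as in Step 2 with the cutoff $k^*$. After any other offer, let play continue as in Step 2 with the smallest clearing cutoff.² No first offer earns more than $\Pi(p^*,k^*)$, so this is a PBE-D. ∎

² The smallest clearing cutoff is semicontinuous in $p$, and the extreme points of $A(k)$ and $R(k)$ are semicontinuous in $k$. The strategies can thus be taken to be Borel measurable.

## Appendix B: D1 Criterion

### B.1 Definition

We state the two-period case of the test in Banchio and Yang (2021, Appendix B), which adapts Banks and Sobel (1987). It places no restriction on the second period, after which the seller has no move.

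Fix a PBE and a first offer $p$ to which all types respond in the same way. Let $\Delta(t,\alpha)$ be the gain to type $t$ from taking the other action, if the seller answers it with the price lottery $\alpha$. The test considers every $\alpha$ that is a best response to some continuation strategy of the buyer. This includes all lotteries, since any price is a best response to a buyer who always rejects.³ Put
$$D(t)=\{\alpha:\Delta(t,\alpha)>0\},\qquad D^0(t)=\{\alpha:\Delta(t,\alpha)=0\}.$$
Type $t$ *deletes* type $t'$ if $D(t')\cup D^0(t')$ is a proper subset of $D(t)$. The *survivors* are the types that remain when no further deletion is possible.

The offer fails the test if some survivor $t$ has $\inf_\alpha\Delta(t,\alpha)>0$. Here the infimum is over the lotteries that the seller uses in an equilibrium of the second-period game under some belief supported on the survivors. A PBE passes the test if no offer fails it.

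³ A lottery that gives the buyer an infinite expected subsidy lies in every $D(t)$ and affects none of the comparisons below.

### B.2 Proof of Lemma 3

Suppose that all types accept $p$, and let $\tilde a$ be the seller's lottery after an acceptance. Then $\Delta(t,\alpha)=p-w(t;\tilde a,\alpha)$, which is strictly decreasing in $t$ by Lemma 2. So for $t<t'$ we have $D(t')\cup D^0(t')\subseteq D(t)$.

To see that the inclusion is proper, take $t''\in(t,t')$ and consider deterministic answers $q$. The gain $\Delta(t'',q)$ is continuous in $q$ and tends to $+\infty$ as $q\to-\infty$. It is nonpositive at $q=\overline\theta_2$, because no answer is worse for the buyer and $t''$ does not deviate in equilibrium. Hence $\Delta(t'',q)=0$ for some $q$, and then $\Delta(t,q)>0>\Delta(t',q)$.

Thus every type deletes all higher types and no lower type, which leaves $\underline\theta_1$ as the only survivor. The infimum in the test is then over the lotteries on the compact set $R(\underline\theta_1)$, and it is attained. This is the first claim.

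If all types reject $p$, let $\tilde r$ be the seller's lottery after a rejection. Then $\Delta(t,\alpha)=w(t;\alpha,\tilde r)-p$ is strictly increasing in $t$. The same argument, with the order of types reversed, leaves $\overline\theta_1$ as the only survivor and gives the second claim. ∎
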